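\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple Sublinear Time Tester for Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether a binary operation on a finite set $G$ is an abelian group operation or is $\epsilon$-far from every such operation on $G$. Bshouty recently gave a tester with running time $\tilde O(\sqrt{|G|}+1/\epsilon)$, built on a separate algorithm for computing the structure of an abelian group.

We give a short, self-contained proof of this bound. Our tester maps a large known group into $G$, factors out collisions until it finds no more, and then checks the size of the quotient and runs a homomorphism test. It needs only $|G|$, random elements of $G$, and products of elements already seen.

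Bshouty states the bound also for the model in which $|G|$ is unknown. We show that this part of the statement is false: in that model, $\Omega(|G|)$ samples are necessary. We also show that the need for $|G|$ can be confined to one comparison at the end of the test.
\end{abstract}

\section{Introduction}

Let $(G,*)$ be a finite \emph{magma}, that is, a finite set with a binary operation. With its whole table at hand, one can decide in time $O(|G|^2)$ whether it is an abelian group~\cite{EGKK}. Property testing asks for an approximate answer from a small part of the table. The magma is \emph{$\epsilon$-far} from abelian groups if every abelian group operation $\circ$ on the same set satisfies
\[
|\{(a,b)\in G^2 : a*b\ne a\circ b\}|\ge \epsilon|G|^2 .
\]
A \emph{tester} must accept abelian groups and reject $\epsilon$-far magmas, each with probability at least $2/3$.

We use the two models of~\cite{B26}. An algorithm in the \emph{partially specified model} (PS-model) may draw uniform elements of $G$ and multiply elements it has seen, but is not told $|G|$. In the \emph{fully specified model} (FS-model) it is also given $|G|$ and access to all the elements.

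For the FS-model, Erg\"un et al.~\cite{EKKRV} achieved time $\tilde O(|G|^{3/2}/\epsilon)$, and Goldreich and Tauber~\cite{GT} achieved $\tilde O(|G|/\epsilon)$. Le Gall and Yoshida~\cite{LY} test cyclic groups of known size with $\mathrm{poly}(\log|G|,1/\epsilon)$ queries. Friedl, Ivanyos and Santha~\cite{FIS} obtain such a bound for all abelian groups under the edit distance, which allows the ground set to change. For the distance used here, Bshouty~\cite{B26} reduced the time to $\tilde O(\sqrt{|G|}+1/\epsilon)$, using the structure algorithm of~\cite{B25}. Our main contribution is a simpler proof of that bound.

\begin{theorem}\label{main}
Abelian groups can be tested in time $\tilde O(\sqrt{|G|}+1/\epsilon)$ using the oracles of the PS-model and the number $|G|$. In particular, the bound holds in the FS-model.
\end{theorem}

The extension to subclasses given in~\cite{B26} follows from the same proof.

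\begin{theorem}\label{sub}
Let $\mathcal G$ be an isomorphism-closed class of abelian groups for which membership of $\ZZ_{m_1}\times\cdots\times\ZZ_{m_r}$ is decidable in time $T$. With the access of Theorem~\ref{main}, $\mathcal G$ can be tested in time $T+\tilde O(\sqrt{|G|}+1/\epsilon)$ with $\tilde O(\sqrt{|G|}+1/\epsilon)$ queries.
\end{theorem}

Theorem~1.1 of~\cite{B26} claims more than Theorem~\ref{main}, since it does not assume that $|G|$ is given. We do not prove that stronger claim, because it is false.

\begin{theorem}\label{lower}
For $\epsilon\le 1/3$, every tester for abelian groups in the PS-model draws $\Omega(|G|)$ samples in expectation on the groups $G=\ZZ_2^m$.
\end{theorem}

The gap in~\cite{B26} is the following. Its Algorithm~2 checks that the group it constructs has order exactly $|G|$, and the soundness proof depends on this. In the PS-model, the value of $|G|$ is taken from the output of the structure algorithm. That value is guaranteed to be correct only when the input is an abelian group. The next theorem shows that this one comparison is the only obstacle.

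\begin{theorem}\label{unknown}
In the PS-model there is an algorithm with expected running time $\tilde O(\sqrt{|G|}+1/\epsilon)$ that either rejects or outputs an integer. It outputs $|G|$ with probability at least $2/3$ if $(G,*)$ is an abelian group, and with probability at most $1/3$ if $(G,*)$ is $\epsilon$-far from abelian groups.
\end{theorem}

Section~\ref{tech} explains the idea and its relation to earlier work. Sections~\ref{prelim} and~\ref{tester} contain the whole proof of Theorem~\ref{main}. Sections~\ref{subsec}, \ref{unksec} and~\ref{lowsec} treat subclasses, unknown size and the lower bound.

\section{Our Technique}\label{tech}

Let $n=|G|$. The tester of~\cite{B26} has three stages. It first computes a candidate group $\Gamma$ and a map $\Psi:\Gamma\to G$. It then searches for collisions of $\Psi$ and rejects if it finds one. Finally, it tests whether $\Psi$ is a homomorphism. Most of the work lies in the first stage, which is imported from~\cite{B25}. That algorithm builds a chain of subgroups, with procedures for finding an element outside the current subgroup, its order modulo that subgroup, and the resulting relation. Since the input may not be a group, it is run under a time limit and its output is checked. Substituting the algorithms of~\cite{BS,CF} would likewise import a full structure computation.

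We observe that the second stage can do the work of the first. We start with $\Gamma=\ZZ_n^k$, mapped into $G$ by $k=O(\log n)$ random elements. When we find a collision $\Psi(x)=\Psi(y)$, we replace $\Gamma$ by $\Gamma/\langle x-y\rangle$ and search again. Each replacement at least halves $\Gamma$, so the loop ends quickly on every input. Each search needs only $\tilde O(\sqrt n)$ samples, however large $\Gamma$ is, because $\Psi$ takes at most $n$ values.

When the loop ends, $\Psi$ is very likely injective on most of $\Gamma$. This one fact serves both halves of the analysis. If $G$ is an abelian group, then $\Psi$ is a homomorphism, so it is injective everywhere. For a general magma, it is the hypothesis that makes the homomorphism test sound. No membership test, order computation or discrete logarithm is needed.

Several ingredients are borrowed. The homomorphism test is due to Blum, Luby and Rubinfeld~\cite{BLR}, and was applied to maps from a known group into a magma in~\cite{FIS,LY,B26}. Obtaining relations from collisions is a standard idea. It underlies Teske's structure algorithm~\cite{T} and the folklore classical algorithm for hidden subgroups. Lemma~\ref{close} is a condensed form of Bshouty's soundness analysis. It keeps his idea of translating a collision~\cite[Lemma~5.2]{B26} and his completion of $\Psi$ to a bijection, and replaces the pairing argument and the two cases by one inequality.

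\section{Abelian Groups and Preliminary Results}\label{prelim}

We write $[d]=\{1,\ldots,d\}$. Logarithms are to base $2$, and $\tilde O$ hides powers of $\log n$. An oracle call, a comparison of the labels of two elements, and the choice of a uniform integer from a range each count as one step. All samples are independent.

\subsection{Basic Facts}\label{basic}

\begin{lemma}\label{gen}
In an abelian group of order $n$, the probability that $k$ uniform elements fail to generate the group is at most $n2^{-k}$.
\end{lemma}
\begin{proof}
Every proper subgroup lies in the kernel of one of the $n-1$ nontrivial characters. Each such kernel has at most $n/2$ elements, so it contains all $k$ samples with probability at most $2^{-k}$.
\end{proof}

We compute in groups $\Gamma=\ZZ^k/L$, where $L$ is a subgroup containing $q\ZZ^k$ for a known integer $q\ge1$. This is ordinary integer row reduction, which we recall. Store $L$ by a triangular basis
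\[
b_i=(b_{i,1},\ldots,b_{i,i-1},d_i,0,\ldots,0),\qquad i\in[k],
\]
with $d_i\ge1$ and all entries between $0$ and $q$. Subtracting multiples of $b_k,\ldots,b_1$, in that order, brings any vector to its unique \emph{representative} in the box $[d_1]\times\cdots\times[d_k]$. So we can add, compare and sample elements of $\Gamma$, and $|\Gamma|=d_1\cdots d_k$.

To adjoin a vector $v$ to $L$, do the following for $i=k,\ldots,1$. Run Euclid's algorithm on the $i$th coordinates of $b_i$ and $v$, applying each step to the whole vectors, so that $b_i$ receives the gcd and $v$ receives $0$. Then reduce the first $i-1$ coordinates of both vectors modulo $q$. The reduction preserves the span, because the still unchanged vectors $b_1,\ldots,b_{i-1}$ span a group containing $q\ZZ^{i-1}\times\{0\}$. All these operations take time $\mathrm{poly}(k,\log q)$.

\subsection{Finding a Collision}

Let $f$ be a map on a finite set $X$. A \emph{collision} is a pair $x\ne y$ with $f(x)=f(y)$. Let $\beta(f)$ be the fraction of points of $X$ that belong to some collision. We need a birthday bound that does not depend on $|X|$.

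\begin{lemma}\label{birthday}
If $f$ takes at most $n$ values and $\beta(f)\ge1/2$, then $k\lceil48\sqrt n\rceil$ uniform points of $X$ contain a collision with probability at least $1-2^{-k}$.
\end{lemma}
\begin{proof}
Call a fiber of $f$ \emph{heavy} if it has at least two points and density at least $1/(4n)$ in $X$. The heavy fibers have total density at least $1/2-1/4=1/4$. Draw points one at a time, and let $W$ be the union of the heavy fibers hit so far.

While $W$ has density below $1/(8\sqrt n)$, each draw hits a new heavy fiber with probability at least $1/8$. At most $\lceil\sqrt n/2\rceil\le\sqrt n$ such hits are needed to reach that density, so this takes at most $8\sqrt n$ draws in expectation. In each fiber of $W$, at least half of the points collide with the first point drawn from it. Hence every later draw gives a collision with probability at least $1/(16\sqrt n)$.

The expected number of draws until a collision is therefore at most $24\sqrt n$. By Markov's inequality, each of $k$ independent blocks of $\lceil48\sqrt n\rceil$ draws fails with probability at most $1/2$.
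\end{proof}

\section{A Tester for Abelian Groups}\label{tester}

This section proves Theorem~\ref{main}.

\subsection{The Tester}

Given $a_1,\ldots,a_k\in G$ and $\Gamma=\ZZ^k/L$, identify each $x\in\Gamma$ with its representative $(x_1,\ldots,x_k)$ and put
\[
\Psi(x)=a_1^{x_1}*\bigl(a_2^{x_2}*(\cdots*a_k^{x_k})\bigr),
\]
where powers are computed by a fixed repeated squaring procedure. The exponents are positive, so this defines a map $\Psi:\Gamma\to G$ for every magma. In Algorithm~\ref{alg}, $\Gamma$ and $\Psi$ always refer to the current~$L$.

\begin{algorithm}[H]
\caption{Tester for abelian groups, with $n=|G|$ and $k=\lceil\log n\rceil+10$}\label{alg}
\begin{algorithmic}[1]
\STATE\label{s1} Draw uniform $a_1,\ldots,a_k\in G$ and set $L=n\ZZ^k$.
\STATE\label{s2} Draw $k\lceil48\sqrt n\rceil$ uniform points of $\Gamma$. If they contain a collision $x,y$ of $\Psi$, adjoin $x-y$ to $L$ and repeat this step.
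\STATE\label{s3} If $|\Gamma|\ne n$, reject.
\STATE\label{s4} Draw $\lceil26/\epsilon\rceil$ uniform pairs $(x,y)\in\Gamma^2$. Accept if $\Psi(x+y)=\Psi(x)*\Psi(y)$ for all of them, and reject otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness and Complexity}

Initially $|\Gamma|=n^k$, and each collision replaces $\Gamma$ by a proper quotient. So on every input, step~\ref{s2} runs at most $k\log n+1\le k^2$ times. By Lemma~\ref{birthday}, a round that starts with $\beta(\Psi)\ge1/2$ is the last one with probability at most $2^{-k}$. Thus, for every magma,
\begin{equation}\label{key}
\Pr[\text{the final map has }\beta(\Psi)\ge1/2]\le k^22^{-k}<1/10 .
\end{equation}

\medskip\noindent
{\bf Completeness:} Let $G$ be an abelian group. Then $x\mapsto a_1^{x_1}\cdots a_k^{x_k}$ is a homomorphism $\ZZ^k\to G$. Its kernel contains $n\ZZ^k$ and every vector that we adjoin. Hence $\Psi$ is always a homomorphism from $\Gamma$ onto $\langle a_1,\ldots,a_k\rangle$. A homomorphism that is not injective has $\beta=1$. By~\eqref{key} and Lemma~\ref{gen}, the final $\Psi$ is therefore an isomorphism with probability at least $1-1/10-2^{-10}>3/4$. In that case the tester accepts.

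\medskip\noindent
{\bf Soundness:} Call $(x,y)\in\Gamma^2$ \emph{bad} if $\Psi(x+y)\ne\Psi(x)*\Psi(y)$, and let $\delta$ be the fraction of bad pairs.

\begin{lemma}\label{close}
If $|\Gamma|=|G|$ and $\beta(\Psi)\le1/2$, then there is a group $(G,\circ)$ isomorphic to $\Gamma$ such that $\circ$ and $*$ differ on at most a $13\delta$ fraction of the pairs.
\end{lemma}
\begin{proof}
Let $S$ be the set of points that belong to a collision, and let $\beta=\beta(\Psi)$ be its density. Let $\sigma$ be a permutation of $\Gamma$ that acts as a single cycle on each fiber of $\Psi$.

Suppose that $x\in S$ and that neither $(x,y)$ nor $(\sigma x,y)$ is bad. Then $\sigma x\ne x$ and
\[
\Psi(x+y)=\Psi(x)*\Psi(y)=\Psi(\sigma x)*\Psi(y)=\Psi(\sigma x+y),
\]
so $x+y\in S$. For uniform $(x,y)$, the pair $(\sigma x,y)$ is also uniform, and $x$ and $x+y$ are independent. Therefore
\[
\beta(1-\beta)=\Pr[x\in S,\ x+y\notin S]\le2\delta ,
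\]
which gives $\beta\le4\delta$.

Since $\Psi$ is injective outside $S$ and $|\Gamma|=|G|$, some bijection $\Pi:\Gamma\to G$ agrees with $\Psi$ outside $S$. Define $\Pi(x)\circ\Pi(y)=\Pi(x+y)$. This equals $\Pi(x)*\Pi(y)$ unless $(x,y)$ is bad or one of $x$, $y$, $x+y$ lies in $S$. These exceptions have probability at most $\delta+3\beta\le13\delta$.
\end{proof}

Now let $(G,*)$ be $\epsilon$-far from abelian groups. If the tester reaches step~\ref{s4} with $\beta(\Psi)<1/2$, then $\delta\ge\epsilon/13$ by Lemma~\ref{close}. With~\eqref{key}, the probability of acceptance is at most
\[
1/10+(1-\epsilon/13)^{26/\epsilon}\le 1/10+e^{-2}<1/4 .
\]

\medskip\noindent
{\bf Time Complexity:} The tester evaluates $\Psi$ at $O(k^3\sqrt n+1/\epsilon)$ points, with $O(k^2)$ queries for each. Collisions are detected by sorting, and each operation on $\Gamma$ or $L$ takes time $\mathrm{poly}(k)$. The total is $\tilde O(\sqrt n+1/\epsilon)$ on every input. This proves Theorem~\ref{main}.\qed

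\section{Testing Subclasses of Abelian Groups}\label{subsec}

\begin{proof}[Proof of Theorem~\ref{sub}]
The Smith normal form of a nonsingular integer matrix can be computed in deterministic polynomial time~\cite{KB}. After step~\ref{s3}, compute it for the basis of $L$. Its diagonal entries $m_1,\ldots,m_k$ satisfy $\Gamma\cong\ZZ_{m_1}\times\cdots\times\ZZ_{m_k}$. Reject if this group is not in $\mathcal G$.

If $G\in\mathcal G$, the new check passes whenever $\Psi$ is an isomorphism, so completeness is unchanged. Whenever the check passes, the group $(G,\circ)$ of Lemma~\ref{close} lies in $\mathcal G$. So the soundness proof applies to every magma that is $\epsilon$-far from $\mathcal G$.
\end{proof}

\section{Groups of Unknown Size}\label{unksec}

Apart from step~\ref{s3}, the tester uses $n$ only as an upper bound on $|G|$ and as a multiple of the orders of the $a_i$. Collisions provide a substitute for each use.

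\begin{proof}[Proof of Theorem~\ref{unknown}]
Draw elements of $G$ until one repeats. Let $\tau\le n+1$ be the number of draws, and put $M=50\tau^2$. For integers $t\ge0$ we have $\Pr[\tau\le t]\le t^2/(2n)$ and $\Pr[\tau>t]\le e^{-t(t-1)/(2n)}$. Hence $\Pr[M<n]\le1/100$ and $\mathbb E[\tau]=O(\sqrt n)$.

Set $k=\lceil\log M\rceil+10$ and $s=k\lceil48\sqrt M\rceil$, and draw $a_1,\ldots,a_k$. For each $i$, look for a collision $j,j'$ of the map $j\mapsto a_i^j$ among $s$ uniform points of $[2M]$. Reject if there is none, and otherwise put $d_i=|j-j'|$. Set $L=d_1\ZZ\times\cdots\times d_k\ZZ$, taking $q=d_1\cdots d_k$ in Section~\ref{basic}. Run step~\ref{s2} with $s$ points per round, and then step~\ref{s4}. If that step accepts, output $|\Gamma|$.

Initially $|\Gamma|=q\le(2M)^k$, so there are again at most $k^2$ rounds. The running time is $\tilde O(\tau+1/\epsilon)$, which has the required expectation.

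Suppose $M\ge n$. Each map $j\mapsto a_i^j$ takes at most $M$ values on $2M$ points, so it has $\beta\ge1/2$. By Lemma~\ref{birthday}, all the $d_i$ are found except with probability $k2^{-k}<1/100$. If $G$ is an abelian group, each $a_i^{d_i}$ is the identity, which is all that the completeness proof requires of the initial $L$. The analysis of Section~\ref{tester} now applies, with $M$ in place of $n$ in Lemma~\ref{birthday}. The output equals $n$ with probability at least $3/4-2/100$ for an abelian group, and at most $1/4+1/100$ for an $\epsilon$-far magma.
\end{proof}

\section{A Lower Bound}\label{lowsec}

We show that adding one element to a group can make it far from every group. Let $H=\ZZ_2^m$ and $h=|H|\ge8$. Let $H'=H\cup\{z\}$, where $x*y=x+y$ for $x,y\in H$, and every product involving $z$ equals $z$.

\begin{lemma}\label{far}
The magma $(H',*)$ is $1/3$-far from every group on $H'$.
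\end{lemma}
\begin{proof}
Let $(H',\circ)$ be a group with identity $e$, and fix $x\in H\setminus\{e\}$. Suppose that for some $y\in H$ the two operations agree at both $(x,y)$ and $(x,x+y)$. Then $x\circ x\circ y=x\circ(x+y)=y$, so $x$ has order $2$ in $(H',\circ)$. This is impossible, since $h+1$ is odd.

As $y\mapsto x+y$ permutes $H$, the operations differ in at least $h/2$ entries of row $x$. In total they differ in at least $(h-1)h/2$ entries, which is at least $(h+1)^2/3$ for $h\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose a tester draws $t$ samples in expectation on $H$. By Markov's inequality, with probability at least $2/3-1/6=1/2$ it accepts $H$ after drawing at most $6t$ samples.

Run it on $H'$, keeping the same labels for the elements of $H$. With probability at least $1-6t/(h+1)$, the first $\lfloor6t\rfloor$ samples avoid $z$. Conditioned on this, they are independent and uniform in $H$. Products of elements of $H$ stay in $H$, so until it asks for a further sample the tester behaves exactly as it does on $H$. By Lemma~\ref{far},
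\[
\frac13\ \ge\ \Pr[\text{the tester accepts }H']\ \ge\ \frac12\Bigl(1-\frac{6t}{h+1}\Bigr).
\]
Therefore $t\ge(h+1)/18$.
\end{proof}

\end{document}
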